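\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sym}{\mathbb S}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
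\newcommand{\zin}{z_{\mathrm{in}}}
\newcommand{\rp}{r_{\parallel}}
\newcommand{\rs}{r_{\perp}}
\newcommand{\wpr}{w^{(p)}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[A short construction of dissipative solutions]{A short construction of dissipative solutions\\ to the 3D Navier--Stokes and MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Convex integration; Navier--Stokes equations; MHD equations; dissipative solutions}
\subjclass[2020]{35A02, 35D30, 35Q30, 76W05}

\begin{abstract}
Cheskidov, Zeng and Zhang showed that $H^{1/2}$ initial data for the 3D Navier--Stokes and MHD equations generate infinitely many weak solutions with continuous, decreasing energy. We give a short proof of their results and extend them to every nonzero mean-free, divergence-free datum in $L^2$. In fact, every continuous profile that starts at the initial energy and stays above the exponential bound given by Poincar\'e's inequality is the energy of infinitely many solutions. The only result from fluid mechanics that we use is the existence of Leray--Hopf solutions.
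\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction and main results}

The incompressible Navier--Stokes equations (NSE) on the torus $\T^3=\R^3/\Z^3$ read
\begin{equation}\label{NSE}
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla P=0,\qquad \dv u=0,
\end{equation}
with velocity $u$, pressure $P$ and viscosity $\nu>0$. As in \cite{CZZ25}, all data and solutions have zero spatial mean. We write $L^2_\sigma$ for the mean-free, divergence-free fields in $L^2$, and also for pairs of such fields.

Leray \cite{Leray} and Hopf \cite{Hopf} constructed global weak solutions for all data of finite energy. Their solutions obey an energy inequality, but this inequality does not force the energy to be continuous or monotone. Cheskidov, Zeng and Zhang \cite{CZZ25} studied weak solutions which have these two properties and need not obey the energy inequality.

\begin{definition}[Dissipative solution]
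A global weak solution is \emph{dissipative} if its energy $\|u(t)\|_{L^2}^2$ is a continuous and decreasing function of $t\in[0,\infty)$.
\end{definition}

They obtained infinitely many dissipative solutions for data in $H^{1/2}$. For data in $L^2$ they obtained continuity of the energy, but not monotonicity. The aim of this paper is to give a much simpler proof, which turns out to need no regularity of the data.

\begin{theorem}[Dissipative solutions to NSE]\label{thm-NSE}
Every nonzero $u_{\mathrm{in}}\in L^2_\sigma$ is the initial datum of infinitely many dissipative solutions of \eqref{NSE}.
\end{theorem}

The same argument covers the magnetohydrodynamic (MHD) system
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&\partial_tu-\nu_1\Delta u+(u\cdot\nabla)u-(B\cdot\nabla)B+\nabla P=0,\\
&\partial_tB-\nu_2\Delta B+(u\cdot\nabla)B-(B\cdot\nabla)u=0,\\
&\dv u=\dv B=0,
\end{aligned}\right.
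\end{equation}
where $B$ is the magnetic field and $\nu_1,\nu_2>0$. Here the energy is $\|u\|_{L^2}^2+\|B\|_{L^2}^2$, dissipative solutions are defined as before, and $\int u\cdot B\dd x$ is the cross helicity.

\begin{theorem}[Dissipative solutions to MHD]\label{thm-MHD}
Every nonzero $(u_{\mathrm{in}},B_{\mathrm{in}})\in L^2_\sigma$ is the initial datum of infinitely many dissipative solutions of \eqref{MHD}.
\end{theorem}

Both theorems follow from a more precise one. Write $z=u$ for \eqref{NSE}, and $z=(u,B)$, $\nu=\min\{\nu_1,\nu_2\}$ for \eqref{MHD}. Set $\kappa=8\pi^2\nu$.

\begin{theorem}\label{thm-main}
Let $\zin\in L^2_\sigma$ and $E_0=\|\zin\|_{L^2}^2$. In the following statements, ``solution'' means a weak solution in $C([0,\infty);L^2_\sigma)$ with datum $\zin$.

$(i)$ Continuous energy solutions. The system \eqref{MHD} has a family of solutions $z^s$, $0<s\le1$, such that at every time $t>0$ both the energy and the cross helicity are strictly increasing functions of $s$.

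$(ii)$ Prescribed energy. For either system, every $e\in C([0,\infty))$ with
\begin{equation}\label{e-cond}
e(0)=E_0,\qquad e(t)>E_0\exp(-\kappa t)\quad\text{for all }t>0,
\end{equation}
is the energy of infinitely many solutions, any two of which differ at every positive time.

$(iii)$ Energy channel. For either system, if $\zin\ne0$, there is $T>0$ such that every continuous $e:[0,\infty)\to[0,\infty)$ with $e(0)=E_0$ and $e(t)\ge E_0\exp(-\kappa t/4)$ on $[0,T]$ is the energy of infinitely many solutions.
\end{theorem}

\begin{remark}
Theorems \ref{thm-NSE} and \ref{thm-MHD} contain Theorems 1.2 and 1.4 of \cite{CZZ25}. The zero datum has to be excluded, since its only dissipative solution is zero. Part $(i)$ above is \cite[Theorem 1.6$(i)$]{CZZ25}, including the instantaneous non-uniqueness. Part $(iii)$ contains \cite[Theorem 1.6$(ii)$]{CZZ25}. Indeed, for every value of the parameter $\ve$ there, one may take the channel between
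\[
e^{\mathrm l}(t)=E_0\exp(-\kappa t/4)\qquad\text{and}\qquad e^{\mathrm h}(t)=E_0\exp(-\kappa t/8).
\]
We need neither $H^{1/2}$ data nor smoothness of $e$. After time $T$ we only require $e\ge0$, as any energy must satisfy.
\end{remark}

\begin{remark}
There is no conflict with weak--strong uniqueness. By Poincar\'e's inequality the energy inequality implies $e(t)+\kappa\int_0^te\le E_0$, which fails under \eqref{e-cond}.
\end{remark}

\subsection{Review of related literature}

\subsubsection{Convex integration for the NSE}
Convex integration entered fluid dynamics through the work of De Lellis and Sz\'ekelyhidi \cite{DLS09,DLS10} on the Euler equations. Buckmaster and Vicol \cite{BV19} reached the viscous case in $C_tL^2_x$ by means of intermittent building blocks and a temporal corrector. Prescribed initial data were treated in \cite{BCV22,BMS21}, and strong continuity at $t=0$ for all $L^2$ data was obtained in \cite{CZZ24}. More recently, Nguyen and Wang \cite{NW26} used moving Hill vortices, following Bru\`e, Colombo and Kumar \cite{BCK24}, to gain Sobolev regularity and to prove non-uniqueness for a dense set of data. Zhao \cite{Zhao26} used logarithmic Mikado flows to construct stationary $L^2$ solutions. These last two results concern the NSE with data produced by the construction.

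\subsubsection{Convex integration for the MHD system}
Intermittent schemes were developed in \cite{BBV20} for ideal MHD and in \cite{LZZ22} for \eqref{MHD}. Miao and Ye \cite{MY24} obtained solutions of \eqref{MHD} in $C_tL^2_x$ for data in $H^\beta$, $\beta>0$, using travelling box flows and three temporal correctors. The closest work to ours is \cite{CZZ25}, where these correctors are merged into one heat corrector. The scheme there starts from a system with a time-dependent frequency cutoff and proceeds along two sequences of times.

\subsection{Nonnegative stresses and travelling discs}
The proof has three ingredients.

First, we use a single nonnegative $m\times m$ stress $S$, with $m=3$ for the NSE and $m=6$ for MHD, and keep track of the matrix $\int(z\otimes z+S)\dd x$. This matrix controls both the energy and the cross helicity. The stress need not be small, because it is converted into kinetic and magnetic energy with no loss in the constant. Hence a time average of any Leray--Hopf solution is an adequate starting point. Subsolutions with nonnegative stress and an energy gap, and their construction by averaging, are familiar from the Euler equations \cite{DLS10,DLS12,SW12,DS17}.

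Second, we remove the stress one rank-one piece at a time, as in Nash's embedding theorem \cite{Nash}. Each step makes its error smaller than an arbitrary $\ve$, as in \cite{MS18,BMS21}, so no estimates on derivatives have to be propagated. No geometric lemma is needed, and different building blocks never have to be kept apart.

Third, a piece $\zeta\otimes\zeta$ with $\zeta=(\zeta_1,\zeta_2)$ is carried by thin discs parallel to $\zeta_1$ and $\zeta_2$, which slide rapidly in their own plane. The discs are a variant of the box flows of \cite{MY24}, and their self-interaction is cancelled by a heat corrector as in \cite{MY24,CZZ25}. The new point is to let the discs move with a \emph{generic} velocity. The corrector is then an explicit Fourier series, and one average over velocities bounds it. That computation is of the kind used in velocity averaging lemmas \cite{GLPS}.

\medskip
\noindent\textbf{Notations.}
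Norms and unlabelled integrals are taken in $x\in\T^3$, and $\|\cdot\|_{H^{-1}}\le\|\cdot\|_{L^2}$. We write $\Sym$ for the symmetric $m\times m$ matrices, with the Frobenius norm $|\cdot|$ and the usual order. Thus $F+|F|I\ge0$ for all $F\in\Sym$, and $|S|\le\tr S$ if $S\ge0$. Our conventions are $(a\otimes b)_{ij}=a_ib_j$, $(\nabla f)_{ij}=\partial_jf_i$ and $(\dv S)_i=\sum_j\partial_jS_{ij}$. The Leray projection $\PP$ acts on each $\R^3$ block separately.

\section{The convex integration scheme}

\subsection{The relaxed system}
We write all formulas for MHD, splitting vectors in $\R^6$ and matrices in $\Sym$ into blocks indexed by $1$ and $2$. For the NSE, put $\nu_1=\nu$ and delete every block that carries the index $2$. Define
\[
\cL f=(\partial_tf_1-\nu_1\Delta f_1,\ \partial_tf_2-\nu_2\Delta f_2),\qquad
\cD S=\PP\big(\dv(S_{11}-S_{22}),\ \dv(S_{21}-S_{12})\big).
\]

\begin{definition}
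A \emph{weak solution} with datum $\zin$ is a weakly continuous map $z:[0,\infty)\to L^2_\sigma$ such that $z(0)=\zin$ and $\cL z+\cD(z\otimes z)=0$ in distributions on $(0,\infty)\times\T^3$.
\end{definition}

This is the usual formulation of \eqref{NSE} and \eqref{MHD} with divergence-free test functions. We record two properties of $\cD$. First,
\begin{equation}\label{kernel}
\cD(\varrho I+G)=0\qquad\text{if $\varrho$ is a scalar function and $G\in\Sym$ is independent of $x$.}
\end{equation}
Second, since $\dv\nabla f_\alpha=\Delta f_\alpha$ and $\dv(\nabla f_\alpha)^T=\nabla\dv f_\alpha$, we have
\begin{equation}\label{K}
\cD\cK f=\PP\Delta f,\qquad\text{where}\quad
\cK f=\begin{pmatrix}\nabla f_1+(\nabla f_1)^T&(\nabla f_2)^T\\ \nabla f_2&0\end{pmatrix}.
\end{equation}
For $y\in L^2_\sigma$ put $\cR y=\cK\Delta^{-1}y$ and $\cR_+y=|\cR y|I-\cR y$. Then, with an absolute constant $C_0$,
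\begin{equation}\label{R}
\cD\cR y=y,\qquad \cD\cR_+y=-y,\qquad \cR_+y\ge0,\qquad
\|\cR y\|_{L^1}+\int\tr\cR_+y\dd x\le C_0\|y\|_{H^{-1}}.
\end{equation}

\begin{definition}
A \emph{relaxed solution} is a pair $z\in C([0,\infty);L^2_\sigma)$, $S\in C([0,\infty);L^1(\T^3;\Sym))$ such that
\begin{equation}\label{relaxed}
\cL z+\cD(z\otimes z+S)=0
\end{equation}
in distributions on $(0,\infty)\times\T^3$. It is a \emph{subsolution} if $S\ge0$. Its \emph{second moment} is
\[
\cM(z,S)(t)=\int(z\otimes z+S)(t,x)\dd x\in\Sym.
\]
\end{definition}

\subsection{Initialization}
The scheme starts from the following subsolution, constructed in Section \ref{sec-init}.

\begin{proposition}[Initial subsolution]\label{prop-init}
Let $\zin\in L^2_\sigma$, and let $e\in C([0,\infty))$ satisfy \eqref{e-cond}. There is a subsolution with $z(0)=\zin$, $S(0)=0$ and $\tr\cM(z,S)<e$ on $(0,\infty)$.
\end{proposition}

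\subsection{Main iteration}
Fix a target $M\in C([0,\infty);\Sym)$ for the second moment.

\begin{definition}
A subsolution $(z,S)$ is \emph{$M$-admissible} if at each $t\ge0$ the gap $G=M-\cM(z,S)$ satisfies
\[
\text{either}\quad G(t)\text{ is positive definite},\qquad\text{or}\quad G(t)=0\text{ and }S(t)=0,
\]
and the second alternative holds at $t=0$.
\end{definition}

The \emph{energy defect} of an $M$-admissible subsolution is the continuous function
\begin{equation}\label{defect}
D_z=\tr M-\|z\|_{L^2}^2=\tr G+\int\tr S\dd x\ \ge\ |G|+\|S\|_{L^1}.
\end{equation}
The gap is positive definite exactly on the open set $\{D_z>0\}\subset(0,\infty)$.

\begin{proposition}[Main iteration]\label{prop-iter}
Let $(z,S)$ be $M$-admissible and let $T,\ve>0$. There is an $M$-admissible $(\wt z,\wt S)$ with $\wt z(0)=z(0)$ such that
\[
D_{\wt z}\le\ve\quad\text{on }[0,T],\qquad \sup_{t\ge0}\|\wt z-z\|_{H^{-1}}\le\ve.
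\]
\end{proposition}

This is proved in Sections \ref{sec-flows} and \ref{sec-stress}.

\section{Time averages of Leray--Hopf solutions}\label{sec-init}

We use the following classical fact; see \cite{Hopf,RRS} for the NSE and \cite{ST83} for MHD. For every $\zin\in L^2_\sigma$, a subsequence of the Galerkin approximations converges in $L^2_{\rm loc}([0,\infty);L^2)$ to a weak solution $\bar z$ with datum $\zin$. The approximations satisfy $\frac{\mathrm d}{\mathrm dt}\|z\|_{L^2}^2\le-2\nu\|\nabla z\|_{L^2}^2\le-\kappa\|z\|_{L^2}^2$. Hence
\begin{equation}\label{leray}
\|\bar z(t)\|_{L^2}^2\le E(t):=E_0\exp(-\kappa t)
\end{equation}
for almost every $t$, and so for every $t$ by weak continuity. Weak continuity also gives $\bar z\in C([0,\infty);H^{-1})$ and, together with \eqref{leray}, $\bar z(t)\to\zin$ strongly in $L^2$ as $t\to0$.

\begin{proof}[Proof of Proposition \ref{prop-init}]
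Let $\{\eta_j\}_{j\in\Z}$ be a smooth nonnegative partition of unity on $(0,\infty)$ with $\supp\eta_j\subset(2^{j-1},2^{j+1})$. For numbers $0<\tau_j\le2^j$ to be chosen, set
\[
A_jf(t)=\frac1{\tau_j}\int_t^{t+\tau_j}f(s)\dd s,\qquad Af=\sum_j\eta_jA_jf.
\]
Thus $Af(t)$ is the mean of $f$ with respect to a probability measure on $[t,3t]$. For $t>0$ define
\[
z=A\bar z,\qquad y=\sum_j\eta_j'A_j\bar z,\qquad S=A(\bar z\otimes\bar z)-z\otimes z+\cR_+y.
\]
By \eqref{leray}, $z$ and $y$ are continuous on $(0,\infty)$ with values in $L^2_\sigma$, and $S$ is continuous with values in $L^1$. The matrix $A(\bar z\otimes\bar z)-z\otimes z$ is a covariance matrix, so $S\ge0$. Each $A_j$ commutes with $\cL$ and $\cD$, so $\cL z+\cD A(\bar z\otimes\bar z)=y$. By \eqref{R}, the pair $(z,S)$ solves \eqref{relaxed}.

Since $E$ is nonincreasing and $\sum_j\eta_j'=0$, we get from \eqref{R} and \eqref{leray} that
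\[
\tr\cM(z,S)\le E+C_0\|y\|_{H^{-1}}\le E+C_0\sum_j|\eta_j'|\,\|A_j\bar z-\bar z\|_{H^{-1}}.
\]
As $\tau_j\to0$, the $j$-th term tends to zero uniformly, and $e-E$ has a positive minimum on $[2^{j-1},2^{j+1}]$. Choose $\tau_j$ so that the $j$-th term, with the factor $C_0$, is less than $(e-E)/2$ on this interval. At most two terms are nonzero at any time, so $\tr\cM(z,S)<e$ on $(0,\infty)$.

Finally, as $t\to0$ we have $z(t)\to\zin$ in $L^2$, and therefore $\|S(t)\|_{L^1}\le e(t)-\|z(t)\|_{L^2}^2\to0$. So $(z,S)$ extends continuously to $t=0$ with value $(\zin,0)$.
\end{proof}

\section{Velocity and magnetic flows}\label{sec-flows}

In this section we fix $\zeta=(\zeta_1,\zeta_2)\in\R^m$, a function $\theta\in C_c^\infty((0,\infty))$ and a real trigonometric polynomial $p$. We write
\[
a(t,x)=\theta(t)p(x),\qquad p(x)^2=\sum_{j\in\Z^3,\ |j|\le d}b_j\exp(2\pi\ii\,j\cdot x).
\]
We construct a perturbation that absorbs the stress $a^2\zeta\otimes\zeta$. It depends on an integer $N>2d$ and on a large number $\lambda>2N$, through
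\begin{equation}\label{param}
\rp=\lambda^{-3},\qquad \rs=\lambda^{-5},\qquad \mu=\lambda^7.
\end{equation}
These are the radius, the thickness and the speed of the discs. All estimates are uniform in $t$ and $\lambda$. Constants implicit in $\lesssim$ may depend on $N$, while constants denoted by $C$ do not.

\subsection{Building blocks}
Choose a unit vector $n\in\R^3$ orthogonal to $\zeta_1$ and $\zeta_2$. Write $x'=x-(x\cdot n)n$, and let $\nabla'$ and $\Delta'$ be the gradient and Laplacian in the directions of the plane $n^\perp$. Fix a smooth $\Psi$ supported in the unit ball of $\R^3$ with $\int_{\R^3}(\partial_n^2\Psi)^2=1$, and put
\[
\psi(x)=\frac{\rs^2}{(N^3\rp^2\rs)^{1/2}}\sum_{y\in N^{-1}\Z^3}
\Psi\Big(\frac{(x-y)'}{\rp}+\frac{(x-y)\cdot n}{\rs}\,n\Big),\qquad \phi=\partial_n^2\psi.
\]
The summands have disjoint supports. Hence $\int\phi^2\dd x=1$, and on $\T^3$
\begin{equation}\label{psi}
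|\supp\psi|\lesssim\rp^2\rs,\qquad |(\nabla')^i\nabla^l\psi|\lesssim\rp^{-i}\rs^{2-l}(\rp^2\rs)^{-1/2}.
\end{equation}
Let $c_k$ be the Fourier coefficients of $\phi^2$. They vanish unless $k\in N\Z^3$. Since $\|\phi^2\|_{L^1}=1$ and $\|\Delta'(\phi^2)\|_{L^1}\lesssim\rp^{-2}$, they satisfy
\begin{equation}\label{ck}
c_0=1,\qquad |c_k|\le1,\qquad |c_k|\lesssim(1+\rp|k'|)^{-2}.
\end{equation}

The discs will move with velocity $\mu\xi$, where $\xi$ is given by the next lemma.

\begin{lemma}[Choice of the velocity]\label{lem-xi}
There is $\xi\in n^\perp$, depending on $N$ and $\lambda$, such that $|\xi|\le1$ and
\[
\Sigma(\xi):=\sum_{k\ne0}\frac{|k'|^2|c_k|^2}{|k|^4+\mu^2(\xi\cdot k)^2}\lesssim\lambda^{-1}.
\]
\end{lemma}

\begin{proof}
We bound the integral of $\Sigma$ over the unit disc $U$ of $n^\perp$. There $\xi\cdot k=\xi\cdot k'$, so for $k'\ne0$
\[
\int_U\frac{\mathrm d\xi}{|k|^4+\mu^2(\xi\cdot k)^2}\le2\int_\R\frac{\mathrm ds}{|k|^4+\mu^2|k'|^2s^2}=\frac{2\pi}{\mu|k'||k|^2}.
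\]
By \eqref{ck}, $|k'||c_k|^2\lesssim\rp^{-1}(1+\rp|k'|)^{-3}$. If $y$ lies in the unit cube centred at $k\in\Z^3\setminus\{0\}$, then $|y|\le2|k|$ and $1+\rp|y'|\le2(1+\rp|k'|)$. Therefore
\[
\int_U\Sigma\dd\xi\lesssim\frac1{\mu\rp}\sum_{k\ne0}\frac1{|k|^2(1+\rp|k'|)^3}
\lesssim\frac1{\mu\rp}\int_{\R^3}\frac{\mathrm dy}{|y|^2(1+\rp|y'|)^3}
=\frac{\pi^2}{\mu\rp^2}=\frac{\pi^2}\lambda.
\]
To evaluate the last integral, integrate first in the direction $n$, which turns $|y|^{-2}$ into $\pi/|y'|$.
\end{proof}

\subsection{Velocity and magnetic perturbations}
Define the principal part $\wpr$ and its divergence-free version $w$ by
\[
\wpr=a\,\phi(x-\mu t\xi)\,\zeta,\qquad f=a\,\psi(x-\mu t\xi)\,\zeta,\qquad w=\PP\Delta f.
\]
By \eqref{K},
\begin{equation}\label{Lw}
\cL w=\cD(\cK\cL f).
\end{equation}

\begin{lemma}[Estimates of perturbations]\label{lem-w}
We have $\|w-\wpr\|_{L^2}+\|w\|_{H^{-1}}+\|\cK\cL f\|_{L^1}\lesssim\lambda^{-1/2}$.
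\end{lemma}

\begin{proof}
The blocks of $w$ are $\Delta f_\alpha-\nabla\dv f_\alpha$. Now $\Delta=\partial_n^2+\Delta'$, and $\dv f_\alpha$ involves only derivatives along $\zeta_\alpha\in n^\perp$. So $\wpr$ is the only term of $w$ in which two normal derivatives fall on $\psi$. By \eqref{psi},
\[
\|w-\wpr\|_{L^2}\lesssim\|\nabla'\nabla\psi\|_{L^2}+\|\psi\|_{H^1}\lesssim\rs/\rp=\lambda^{-2},
\qquad \|w\|_{H^{-1}}\lesssim\|\nabla f\|_{L^2}\lesssim\rs.
\]
Since $\xi\in n^\perp$, a time derivative of $\psi(x-\mu t\xi)$ costs a factor $\mu/\rp$. Using \eqref{psi} and \eqref{param},
\[
\|\cK\cL f\|_{L^1}\lesssim\|\nabla\partial_tf\|_{L^1}+\|\nabla^3f\|_{L^1}
\lesssim\Big(\frac{\mu\rs}{\rp}+\frac1{\rs}\Big)(\rp^2\rs)^{1/2}=2\lambda^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The heat corrector}
The principal part produces the desired stress and an oscillating remainder:
\begin{equation}\label{osc}
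\wpr\otimes\wpr=a^2\zeta\otimes\zeta+\theta^2g\,\zeta\otimes\zeta,\qquad
g=p(x)^2\big(\phi^2(x-\mu t\xi)-1\big).
\end{equation}

\begin{lemma}[Heat corrector]\label{lem-V}
We have $\int g\dd x=0$ at all times. Moreover, there is a smooth field $V(t,x)$ with values in $L^2_\sigma$ such that
\[
\cL V=-\cD(g\,\zeta\otimes\zeta),\qquad \|V\|_{L^2}^2\le C\big(N^{-4}+\Sigma(\xi)\big).
\]
\end{lemma}

\begin{proof}
Summing over $|j|\le d$ and $k\in N\Z^3\setminus\{0\}$, we have
\[
g=\sum_{j,k}b_jc_k\,\omega_{j,k},\qquad \omega_{j,k}=\exp\big(2\pi\ii((j+k)\cdot x-\mu t\,\xi\cdot k)\big).
\]
Because $N>2d$, the frequencies $j+k$ are pairwise distinct and $|j+k|\ge|k|/2$. In particular $g$ has zero mean. By the definition of $\cD$,
\[
\cD(g\,\zeta\otimes\zeta)=\PP\big((\zeta_1\cdot\nabla g)\zeta_1-(\zeta_2\cdot\nabla g)\zeta_2,\ (\zeta_1\cdot\nabla g)\zeta_2-(\zeta_2\cdot\nabla g)\zeta_1\big).
\]
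Only derivatives along $n^\perp$ occur. So the blocks of this field are $\sum_{j,k}c_kv^\alpha_{j,k}\omega_{j,k}$, with vectors $v^\alpha_{j,k}\in\mathbb C^3$ orthogonal to $j+k$ that satisfy $|v^\alpha_{j,k}|\le C|(j+k)'|\le C(1+|k'|)$. Define the blocks of $V$ by
\[
V_\alpha=-\sum_{j,k}\frac{c_kv^\alpha_{j,k}}{4\pi^2\nu_\alpha|j+k|^2-2\pi\ii\,\mu\,\xi\cdot k}\,\omega_{j,k}.
\]
This field is smooth, since the $c_k$ decay rapidly. It is real, since the terms $(j,k)$ and $(-j,-k)$ are conjugate. Term by term, it is mean-free and divergence-free and solves the required equation. By Parseval's identity and $|c_k|\le1$,
\[
\|V\|_{L^2}^2\le C\sum_{k\in N\Z^3\setminus\{0\}}\frac{(1+|k'|^2)|c_k|^2}{|k|^4+\mu^2(\xi\cdot k)^2}
\le C\sum_{k\in N\Z^3\setminus\{0\}}|k|^{-4}+C\,\Sigma(\xi).
\]
The last sum is a constant multiple of $N^{-4}$.
\end{proof}

\section{Reynolds stress and energy}\label{sec-stress}

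\subsection{Removing a nonnegative stress}

\begin{proposition}\label{prop-remove}
Let $\chi\in C_c^\infty((0,\infty))$, and let $R\in C([0,\infty);L^1(\T^3;\Sym))$ satisfy $R\ge0$. For every relaxed solution $(z,S)$ and every $\ve>0$ there is a relaxed solution of the form $(\wt z,\,S-\chi^2R+F)$ such that
\begin{itemize}
\item[(a)] $\wt z=z$ and $F=0$ at all times outside $\supp\chi$;
\item[(b)] $\cM(\wt z,\,S-\chi^2R+F)=\cM(z,S)$ at all times;
\item[(c)] $\|\wt z-z\|_{H^{-1}}+\|F\|_{L^1}\le\ve$ at all times.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: rank-one stresses.} Suppose that $R=\eta(t)^2p(x)^2\zeta\otimes\zeta$, with $\eta$ smooth and $p$ a real trigonometric polynomial. Apply Section \ref{sec-flows} with $\theta=\chi\eta$, so that $\chi^2R=a^2\zeta\otimes\zeta$. Set
\begin{gather*}
\wt z=z+w+\theta^2V,\qquad Q=\wt z\otimes\wt z-z\otimes z-\wpr\otimes\wpr,\\
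F=-Q-\cK\cL f-(\theta^2)'\cR V.
\end{gather*}
Then (a) holds. By \eqref{osc},
\begin{equation}\label{flux}
(\wt z\otimes\wt z+S-\chi^2R+F)-(z\otimes z+S)=\theta^2g\,\zeta\otimes\zeta-\cK\cL f-(\theta^2)'\cR V.
\end{equation}
By \eqref{R}, \eqref{Lw} and Lemma \ref{lem-V}, applying $\cD$ to the right-hand side gives $-\cL(w+\theta^2V)$. So the new pair is a relaxed solution. The right-hand side of \eqref{flux} also has zero mean, since $g$ does and the other two terms are spatial derivatives. This proves (b).

For (c) we only need to consider $t\in\supp\chi$. Put $\rho=w-\wpr+\theta^2V$. Then $\wt z=z+\wpr+\rho$, so
\[
\|Q\|_{L^1}\le2\|z\|_{L^2(\supp\wpr(t))}\|\wpr\|_{L^2}+2\|z+\wpr\|_{L^2}\|\rho\|_{L^2}+\|\rho\|_{L^2}^2.
\]
Taking the trace in \eqref{osc} and integrating gives $\|\wpr\|_{L^2}=|\zeta|\,\|a\|_{L^2}\le C$. The set $z(\supp\chi)$ is compact in $L^2$, so the functions $|z(t)|^2$ are uniformly integrable. By \eqref{psi}, the first term therefore tends to zero uniformly in $t$ as $\lambda\to\infty$ with $N$ fixed. Lemmas \ref{lem-xi}, \ref{lem-w} and \ref{lem-V} and the bound \eqref{R} control all remaining terms, and yield
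\[
\limsup_{\lambda\to\infty}\ \sup_t\big(\|\wt z-z\|_{H^{-1}}+\|F\|_{L^1}\big)\le CN^{-2}.
\]
Choosing first $N$ and then $\lambda$ large gives (c).

\emph{Step 2: general stresses.} Fix $\chi$, and call $R$ \emph{good} if the proposition holds for $R$, for all $(z,S)$ and all $\ve$. A sum of two good stresses is good: remove one and then the other. If good stresses $R_l$ converge to $R$ in $C(\supp\chi;L^1)$, then $R$ is good: remove $R_l$ for large $l$ and add $\chi^2(R-R_l)$ to $F$.

Now let $R\ge0$ be arbitrary. By uniform continuity, it is a limit in $C(\supp\chi;L^1)$ of finite sums $\sum_i\eta_i(t)^2R(t_i)$, where $\{\eta_i^2\}$ is a fine partition of unity with $\eta_i$ smooth. Each $R(t_i)$ is an $L^1$ limit of simple functions with nonnegative matrix values. By the spectral theorem, these are finite sums of terms $\mathbf 1_Y\,\zeta\otimes\zeta$ with $Y\subset\T^3$ measurable. Finally, if real trigonometric polynomials $p_l$ converge to $\mathbf 1_Y$ in $L^2$, then $p_l^2\to\mathbf 1_Y$ in $L^1$. So $R$ is a limit of finite sums of the stresses in Step 1, and is good.
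\end{proof}

\subsection{Proof of the main iteration}

\begin{proof}[Proof of Proposition \ref{prop-iter}]
Let $G$ be the gap of $(z,S)$ and let $\Omega=\{D_z>0\}$. The set $\{t\in[0,T]:D_z(t)\ge\ve/2\}$ is a compact subset of $\Omega$. Hence there is $\chi\in C_c^\infty(\Omega)$ such that
\[
0\le\chi<1,\qquad (1-\chi^2)D_z\le\ve/2\quad\text{on }[0,T].
\]
By compactness, $(1-\chi^2)G\ge cI$ on $\supp\chi$ for some $c>0$. Apply Proposition \ref{prop-remove} with $R=S+G$ and with $\min\{c/2,\ve/6\}$ in place of $\ve$. With the resulting $\wt z$ and $F$, set
\[
\wt S=(1-\chi^2)S+F+|F|I\ \ge0.
\]
This differs from $S-\chi^2R+F$ by $\chi^2G+|F|I$. So $(\wt z,\wt S)$ is a subsolution by \eqref{kernel}, and by (b) its gap is
\[
\wt G=(1-\chi^2)G-\|F\|_{L^1}I.
\]
This is positive definite on $\supp\chi$. At all other times, including $t=0$, we have $(\wt z,\wt S)=(z,S)$. Thus $(\wt z,\wt S)$ is $M$-admissible. Finally, since $|\tr F|\le3|F|$,
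\[
D_{\wt z}=\tr\wt G+\int\tr\wt S\dd x=(1-\chi^2)D_z+\int\tr F\dd x\le\ve\quad\text{on }[0,T].
\]
The $H^{-1}$ bound is part of (c).
\end{proof}

\section{Proof of main results}

\subsection{From subsolutions to solutions}

\begin{theorem}\label{thm-h}
If $(z,S)$ is $M$-admissible, then there is a weak solution $z_\infty\in C([0,\infty);L^2_\sigma)$ with $z_\infty(0)=z(0)$ and $\int z_\infty\otimes z_\infty\dd x=M(t)$ for all $t\ge0$.
\end{theorem}

\begin{proof}
We construct $M$-admissible pairs $(z_q,S_q)$, $q\ge1$, with $z_q(0)=z(0)$ and $D_{z_q}\le4^{-q}$ on $[0,q]$. The first is given by Proposition \ref{prop-iter}. Given $(z_q,S_q)$, apply that proposition with $T=q+1$ and some $\ve\le4^{-q-1}$ to obtain $(z_{q+1},S_{q+1})$.

By \eqref{defect}, $\|z_{q+1}-z_q\|_{L^2}\le2(\tr M)^{1/2}$ whatever $\ve$ is, while $\|z_{q+1}-z_q\|_{H^{-1}}\le\ve$. On $[0,q]$, the Fourier truncations of $z_q(t)$ converge in $L^2$ uniformly in $t$. So we may take $\ve$ so small that $2|\langle z_{q+1}-z_q,z_q\rangle|\le4^{-q}$ on $[0,q]$. On this interval,
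\[
\|z_{q+1}-z_q\|_{L^2}^2=D_{z_q}-D_{z_{q+1}}-2\langle z_{q+1}-z_q,z_q\rangle\le2\cdot4^{-q}.
\]
Hence $z_q$ converges to some $z_\infty$ in $C([0,T];L^2_\sigma)$ for every $T$. By \eqref{defect}, the stresses tend to zero in $L^1$ and the gaps tend to zero, locally uniformly in time. We conclude by passing to the limit in \eqref{relaxed} and in $\cM(z_q,S_q)$.
\end{proof}

\subsection{Continuous energy solutions}

\begin{proof}[Proof of Theorem \ref{thm-main}$(i)$]
Let $(z,S)$ be given by Proposition \ref{prop-init} with $e(t)=E_0+t$. Write $\cM=\cM(z,S)$ and $\gamma=e-\tr\cM$, so that $\gamma(0)=0$ and $\gamma(t)>0$ for $t>0$. For $0<s\le1$ the pair $(z,S)$ is $M_s$-admissible, where
\[
M_s=\cM+\frac{s\gamma}{12}\begin{pmatrix}2I_3&I_3\\ I_3&2I_3\end{pmatrix}.
\]
Theorem \ref{thm-h} gives a solution $z^s$ with second moment $M_s$. Its energy is $\tr\cM+s\gamma$, and its cross helicity is $\tr\cM_{12}+s\gamma/4$.
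\end{proof}

\subsection{Dissipative energy solutions}

\begin{proof}[Proof of Theorem \ref{thm-main}$(ii)$]
Let $(z,S)$ be given by Proposition \ref{prop-init} for the profile $e$. For any positive definite $\Gamma\in\Sym$ of trace one, $(z,S)$ is $M$-admissible with
\begin{equation}\label{M}
M=\cM(z,S)+\big(e-\tr\cM(z,S)\big)\Gamma.
\end{equation}
Theorem \ref{thm-h} gives a solution with energy $\tr M=e$. Different choices of $\Gamma$ give different second moments at every $t>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}$(iii)$]
Let $(z_*,S_*)$ be given by Proposition \ref{prop-init} for the profile $e_*(t)=E_0\exp(-3\kappa t/4)$. For $T>1$, take a smooth $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,T-1]$, $\chi=0$ on $[T,\infty)$ and $|\chi'|\le2$. Set
\[
z=\chi z_*,\qquad S=\chi S_*+\chi(1-\chi)z_*\otimes z_*+\cR_+(\chi'z_*).
\]
Then $z\otimes z+S=\chi(z_*\otimes z_*+S_*)+\cR_+(\chi'z_*)$. By \eqref{R}, $(z,S)$ is a subsolution with
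\[
\tr\cM(z,S)\le e_*+C_0|\chi'|\,e_*^{1/2}.
\]
Since $e_*^{1/2}$ decays like $\exp(-3\kappa t/8)$, we can fix $T$ so large that the right-hand side is less than $E_0\exp(-\kappa t/4)$ on $(0,T]$. For $t\ge T$ we have $(z,S)=0$.

Now let $e$ be as in the statement. Then $e-\tr\cM(z,S)$ vanishes at $t=0$, is positive on $(0,T]$, and is nonnegative on $[T,\infty)$, where $S=0$. So $(z,S)$ is $M$-admissible for every $M$ of the form \eqref{M}. Theorem \ref{thm-h} gives solutions with energy $e$, and different choices of $\Gamma$ give solutions that differ on $(0,T]$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-NSE} and \ref{thm-MHD}]
Since $E_0>0$, the profile $e(t)=E_0\exp(-\kappa t/2)$ is continuous and strictly decreasing, and it satisfies \eqref{e-cond}. Apply Theorem \ref{thm-main}$(ii)$.
\end{proof}

\end{document}
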